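\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fn}{\quad\rule{2mm}{2mm}\medskip}
\newcommand{\pf}{\noindent{\sl Proof.} }

\begin{document}

\begin{center}
{\LARGE \textbf{Contour Enhancement by Nonlinear Diffusion}}\\[2mm]
{\LARGE \textbf{in Several Space Dimensions}}\\[6mm]
\textsc{Claude. Autonomous unpublished manuscript}\\[6mm]
\textsc{Abstract}
\end{center}

\noindent Barenblatt and V\'azquez solved a free boundary problem with infinite boundary gradient for the one-dimensional reduction of the image processing model
\[
u_t=(1+|Du|^2)^{\frac12-\alpha}\,\mathrm{div}\big(Du/\sqrt{1+|Du|^2}\big).
\]
We study that problem for the full equation in $N\ge2$ space variables and determine the exact range of exponents in which their theorem survives. A classical solution exists for every Lipschitz monotone front if and only if $\alpha=0$, or $\alpha>1$, or $\alpha=1$ and $N=2$. It is then unique and global. Thus the Beltrami flow, $\alpha=1$, is well posed for plane images, but may create a discontinuity at once in three dimensions. For all $\alpha>0$ there is a unique generalized solution, which converges to a sharp contour at the optimal rate $t^{-1/2\alpha}$.

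\section{\textsf{Introduction. The model and its reduction}}

The grey level $u\in[0,1]$ of an image can be processed by letting it evolve according to
\begin{equation}\label{eq}
u_t=\frac{1}{(1+|Du|^2)^{\alpha}}\Big(\Delta u-\frac{D^2u\,Du\cdot Du}{1+|Du|^2}\Big).
\end{equation}
The space dimension $N$ is two for ordinary pictures and three for volumetric data. The exponent $\alpha=0$ gives the curvature flow of Malladi and Sethian \cite{MS}, and $\alpha=1$ the Beltrami flow of Sochen, Kimmel and Malladi \cite{SKM}.

To explain the sharpening of edges, Barenblatt \cite{B} discarded the derivatives along the contour. This leaves
\begin{equation}\label{red}
u_t=(1+u_x^2)^{-1-\alpha}u_{xx},
\end{equation}
to be solved between two moving points at which $u=0$ and $u=1$ respectively, and $u_x=+\infty$. Barenblatt and V\'azquez \cite[Theorem 6.1]{BV} proved that this problem has a unique smooth increasing solution when $u_0'\ge c>0$. Their theorem is stated for equations $u_t=\Phi(u_x)_x$ with $\Phi(\infty)$ finite, and it covers (\ref{red}) for all $\alpha>-1/2$. For $\alpha>0$ the transition zone narrows like $t^{-1/2\alpha}$. The study was continued by Amadori and V\'azquez \cite{AV}. To our knowledge, the theory for $\alpha\neq0$ has remained one-dimensional.

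Here we keep all the terms of (\ref{eq}). The discarded ones turn out to matter: they destroy the theorem for $-1/2<\alpha<0$ and for $0<\alpha<1$, and they make $\alpha=1$ a critical exponent at which the answer depends on the dimension.

Let us say what is available from other sources. For $\alpha=0$ the problem is mean curvature flow in a slab with a right-angle condition, cf.\ Stahl \cite{St}, and Freire \cite{F} for other contact angles. After reflection it falls under the theory of entire graphs of Ecker and Huisken \cite{EH}, so we include this exponent only for completeness. For $\alpha>0$, weak solutions can be obtained by viscosity methods, as in \cite{GGIS,GS}. These methods do not tell whether the image stays continuous, whether the gradient is really infinite at the interfaces, or whether a sharp front is formed. We answer these three questions. As in \cite{BV}, we work with the inverse function of $u$. Unlike there, the resulting equation is not of filtration type, and we rely on the maximum principle alone.

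\section{\textsf{The free boundary problem. Main results}}

We put $d=N-1\ge1$ and write the space variable as $(x,y)\in\re\times\re^d$, where $x$ crosses the contour.

\subsection{Basic problem}

An initial front is described by the position $x=X_0(y,z)$ of its grey levels $z\in[0,1]$. We call it {\sl admissible} if

\medskip
\noindent{\bf (H${}_1$)}\quad $X_0$ is Lipschitz on $\re^d\times[0,1]$, with a constant $L\ge1$;

\noindent{\bf (H${}_2$)}\quad for each $\delta>0$ there is $c_\delta>0$ with $\pa_zX_0\ge c_\delta$ a.e.\ for $\delta\le z\le1-\delta$.
\medskip

\noindent The initial interfaces are $l_0=X_0(\cdot,0)$ and $r_0=X_0(\cdot,1)$. The image $u_0$ equals $0$ for $x\le l_0(y)$, equals $1$ for $x\ge r_0(y)$, and satisfies $u_0(X_0(y,z),y)=z$. For data independent of $y$, (H${}_1$) is the hypothesis $u_0'\ge c$ of \cite{BV}, and (H${}_2$) is the local bound on $u_0'$ used there to obtain smoothness.

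\medskip
\noindent{\bf Problem (P).} {\sl Find $T>0$, a continuous function $u$ on $\re^N\times[0,T)$ and continuous functions $l<r$ on $\re^d\times[0,T)$, with initial values $u_0,l_0,r_0$, such that:

{\rm (i)} $u=0$ for $x\le l(y,t)$, and $u=1$ for $x\ge r(y,t)$;

{\rm (ii)} in $\Omega=\{l<x<r,\ 0<t<T\}$ the function $u$ is smooth, satisfies $u_x>0$ and solves {\rm(\ref{eq})};

{\rm (iii)} $u_x\to+\infty$ at the points $x=l(y,t)$ and $x=r(y,t)$, for $0<t<T$.}
\medskip

No condition is imposed as $|y|\to\infty$. We shall use the function
\begin{equation}\label{theta}
\theta(t)=\begin{cases}2\,(L^{-2\alpha}+2\alpha\lambda t)^{-1/2\alpha},&\alpha>0,\\ 2L\,e^{-\lambda t},&\alpha=0,\end{cases}
\qquad \lambda=(1+L^2)^{-1-\alpha}.
\end{equation}

\begin{theorem}\label{main}
Let $N\ge2$ and $\alpha\in\re$. Problem {\rm (P)} has a solution for every admissible front if and only if
\begin{equation}\label{range}
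\alpha=0,\qquad\mbox{or}\quad\alpha>1,\qquad\mbox{or}\quad\alpha=1\ \mbox{ and }\ N=2.
\end{equation}
In these cases the solution is unique, it exists for all $t>0$, and
\[
u_x\ge1/\theta(t)\quad\mbox{in }\Omega,\qquad r(y,t)-l(y,t)\le\theta(t).
\]
\end{theorem}

The way in which existence fails outside (\ref{range}) is described in Theorems \ref{neg} and \ref{jump}.

\subsection{Conjugate formulation}

Given a solution of (P), let $x=X(y,z,t)$ be the inverse of $z=u(x,y,t)$. We write $\xi=(y,z)\in\re^N$, so that $z$ is the $N$-th coordinate, and $w=X_z=1/u_x$. From now on $D$ acts on $\xi$, and repeated indices are summed.

Equation (\ref{eq}) says that the graph of $u$ moves with normal velocity equal to its mean curvature times the factor
\[
(1+u_x^2+|D_yu|^2)^{-\alpha}=w^{2\alpha}(1+|DX|^2)^{-\alpha}.
\]
Writing the same law for the same surface, seen as the graph of $X$, we get
\begin{equation}\label{conj}
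X_t=F(DX,D^2X),\qquad F(p,M)=|p_N|^{2\alpha}\,b^{ij}(p)M_{ij},
\end{equation}
where
\[
b^{ij}(p)=(1+|p|^2)^{-\alpha}a^{ij}(p),\qquad a^{ij}(p)=\delta_{ij}-\frac{p_ip_j}{1+|p|^2}.
\]
The function $X$ is continuous on $\re^d\times[0,1]\times[0,T)$, and (iii) gives $X_z=0$ at $z=0,1$ for $t>0$. The problem is invariant under the symmetry $X(y,z,t)\mapsto-X(y,1-z,t)$, which exchanges the two interfaces. If $\alpha\ge0$, then $F$ is continuous and $\lambda I\le b(p)\le I$ for $|p|\le L$.

Functions of $z\in[0,1]$ will be extended to be even and $2$-periodic. For $\alpha\ge0$, a {\sl generalized solution} is a continuous $X$ whose extension is a viscosity solution of (\ref{conj}) in $\re^N\times(0,T)$. Its interfaces are $l=X(\cdot,0,\cdot)$ and $r=X(\cdot,1,\cdot)$. An interval of $z$ on which $X$ is constant represents a jump of the image.

\begin{theorem}\label{gen}
Let $\alpha\ge0$, and let $X_0$ satisfy {\rm (H${}_1$)} and be nondecreasing in $z$. There is a unique generalized solution with initial value $X_0$. It is global and has the following properties.

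{\rm (a)} $|DX|\le L$ and $0\le X_z\le\|\pa_zX_0\|_\infty$ a.e.

{\rm (b)} For each $\delta\in(0,1)$ there is $C_\delta=C(\delta,N,\alpha,L)$ such that
\[
X_z\le2\delta+C_\delta\,t^{-1/2}\min\{z,1-z\}\quad\mbox{a.e.}
\]

{\rm (c)} $X_z\le\theta(t)$ a.e. Hence $r-l\le\theta(t)$.

{\rm (d)} If $\alpha>0$, then $l$ is nondecreasing and $r$ is nonincreasing in $t$. There is a Lipschitz contour $x_\infty(y)$, with $l_0\le x_\infty\le r_0$, such that
\[
|X(y,z,t)-x_\infty(y)|\le\theta(t).
\]
\end{theorem}

For $\alpha>0$ the exponent $1/2\alpha$ in (c) and (d) cannot be improved, since it is attained by fronts independent of $y$ \cite[Sections 8 and 9]{BV}.

\section{\textsf{Uniqueness and comparison}}\label{s.uni}

In Sections \ref{s.uni} to \ref{s.pos} we assume $\alpha\ge0$.

\begin{lemma}\label{class}
The inverse function $X$ of a solution of {\rm (P)} is a generalized solution.
\end{lemma}

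\pf By symmetry, only the plane $z=0$ needs attention. Let $\phi$ be smooth, and let $X-\phi$ have a strict local maximum at a point of this plane with $t>0$. Then $X-\phi+\delta|z|$ has local maxima converging to that point as $\delta\downarrow0$. They do not lie on $z=0$, because the extension of $X$ is differentiable in $z$ there. Hence $\phi_t\le F(D\phi\pm\delta e_N,D^2\phi)$ at these maxima, and we let $\delta\to0$. Minima are treated in the same way. \Fn

The next lemma is of a standard kind, cf.\ \cite{GGIS}, and \cite{BBL} for the absence of growth conditions.

\begin{lemma}\label{comp}
Let $Y$ and $Z$ be a continuous viscosity subsolution and supersolution of {\rm(\ref{conj})} in $\re^N\times(0,T)$, continuous up to $t=0$. If $Y(\cdot,0)\le h\le Z(\cdot,0)$ for a Lipschitz function $h$, then $Y\le Z$.
\end{lemma}

\pf (1) Fix $T'<T$ and $\xi_0\in\re^N$, and put
\[
R^2=2NT'+1,\qquad q=R^2-|\xi-\xi_0|^2-2Nt,\qquad\psi=2t-\log(q/R^2).
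\]
Where $q>0$ we have $\psi\ge0$ and $D^2\psi=(2/q)I+D\psi\otimes D\psi$. Therefore
\[
F(D\psi,D^2\psi)\le a^{ij}(D\psi)\psi_{ij}\le 2N/q+1<\psi_t .
\]
So the maximum of $Y-\psi$ over $\{q>0,\ 0\le t\le T'\}$ is attained at $t=0$. This gives $Y\le h+C$ for $t\le T'$, with $C$ independent of $\xi_0$. Likewise $Z\ge h-C$.

(2) Suppose that $Y>Z$ at some point with $t<T'$, and consider
\[
Y(\xi,t)-Z(\xi',t)-\frac{|\xi-\xi'|^2}{2\eta}-\delta\sqrt{1+|\xi|^2}-\frac{\gamma}{T'-t}.
\]
Fix $\gamma,\eta>0$ small. By (1), for all small $\delta$ this function has a maximum, which is bounded below by a positive constant independent of $\eta$ and $\delta$. At $t=0$ the function is $\le C\eta$, so the maximum is attained at a positive time. Again by (1), $p=(\xi-\xi')/\eta$ is bounded there independently of $\delta$. The theorem on sums \cite[Theorem 8.3]{CIL} provides matrices $M\le M'$, of norm at most $3/\eta$, such that
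\[
\gamma/T'^2\le F(p+O(\delta),M+O(\delta))-F(p,M').
\]
Since $F$ is continuous and $F(p,M)\le F(p,M')$, this is absurd as $\delta\to0$. \Fn

These two lemmas prove the uniqueness statements of Theorems \ref{main} and \ref{gen}.

\section{\textsf{Solving the conjugate problem}}\label{s.ex}

We use the following classical fact \cite[Chapter VI]{LSU}. A smooth solution of a parabolic equation $X_t=A^{ij}(DX)X_{ij}$ satisfies interior estimates for its derivatives of every order $\ge2$. They depend only on a bound for $DX$, and on the ellipticity constants and the bounds for $A$ and its derivatives on the range of $DX$. In particular, a solution with smooth periodic data exists as long as $DX$ stays bounded.

\subsection{Approximation}

\noindent (i) Let $0<\ve<1/4$. We restrict $X_0$ to the cube $|y_i|\le1/\ve$ and extend it periodically by reflections in $y$. We then convolve it with a radially nonincreasing mollifier supported in $|\xi|\le\ve$. The resulting $X_0^\ve$ is smooth, periodic and even in $z$, satisfies $|DX_0^\ve|\le L$, and converges locally uniformly to $X_0$.

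Since $\pa_zX_0$ is odd about $z=0$ and $z=1$ and the kernel is radially nonincreasing, we have $0\le\pa_zX_0^\ve\le\|\pa_zX_0\|_\infty$ for $0\le z\le1$. Under (H${}_2$) we also have $\pa_zX_0^\ve\ge c_{\delta/2}$ for $\delta\le z\le1-\delta$, if $\ve<\delta/2$.

\medskip
\noindent (ii) With these data we solve
\begin{equation}\label{app}
X_t=\mu\,b^{ij}(DX)X_{ij},\qquad\mu=\omega^{2\alpha},\qquad\omega=\sqrt{X_z^2+\ve^2}.
\end{equation}
We omit the index $\ve$ from the solution in the computations. The linearized operator is
\[
\cL f=f_t-\mu b^{ij}f_{ij}-B^kf_k,\qquad B^k=\pa_{p_k}(\mu b^{ij})\,X_{ij}.
\]
Differentiating (\ref{app}), we find
\begin{equation}\label{lin}
\cL X_k=0,\qquad\cL|DX|^2=-2\mu b^{ij}X_{ki}X_{kj}\le0 .
\end{equation}
Hence $|DX|\le L$, and the solution is smooth and global. It is even and $2$-periodic in $z$, so $w=X_z$ vanishes at $z=0,1$. By the maximum principle, $0\le w\le\|\pa_zX_0\|_\infty$ for $0\le z\le1$.

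\medskip
\noindent (iii) Since $0\le\mu b\le I$, we can regard (\ref{app}) as a linear equation and compare $X$ with $X(\xi_0,s)\pm L(|\xi-\xi_0|^2+2N(t-s))^{1/2}$ for $t\ge s$. This gives
\[
|X(\xi,t)-X(\xi,s)|\le L\sqrt{2N|t-s|}.
\]
By compactness and the stability of viscosity solutions, $X^\ve$ converges locally uniformly to a generalized solution, which is unique by Lemma \ref{comp}. Bounds on $X^\ve_z$ pass to the limit through difference quotients. This proves existence and part (a) of Theorem \ref{gen}.

\subsection{A basic inequality}

In Sections \ref{s.ex} to \ref{s.pos}, $C$ denotes constants depending only on $N,\alpha,L$. The drift of $\cL$ satisfies
\begin{equation}\label{drift}
|B|\le C\omega^{2\alpha-1}|D^2X|,
\end{equation}
and we have no bound for $D^2X$. As in Bernstein's method, we compensate for this with the good term in (\ref{lin}), namely $\cL|DX|^2\le-2\lambda\omega^{2\alpha}|D^2X|^2$. By Young's inequality, every smooth $h=h(z,t)$ and every $\kappa>0$ satisfy
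\begin{equation}\label{star}
\cL\big(h-\kappa|DX|^2\big)\ \ge\ h_t-\mu b^{NN}h_{zz}-\frac C\kappa\,\omega^{2\alpha-2}h_z^2 .
\end{equation}

\subsection{The singular boundary condition}

We prove part (b). Fix $\delta\in(0,1)$ and put
\[
E=2\delta+h-\frac{\delta}{L^2}|DX|^2,\qquad h=\frac1\Lambda\log\Big(1+\frac{kz}{\sqrt t}\Big),
\]
with $\Lambda,k$ to be chosen. Then $E\ge\delta+h$. Let $s_0=(e^{\Lambda L}-1)/k$. For $z\ge s_0\sqrt t$ we have $h\ge L$, hence $w<E$. The same inequality holds at $z=0,1$, where $w=0$. It also holds for small $t$ and $z\le s_0\sqrt t$, because $w\le C_\ve z$ there.

Suppose that $w=E$ for a first time, at some point of the strip $0\le z\le1$. At this point $0<z<\min\{1,s_0\sqrt t\}$ and $\omega\ge w\ge\delta$. Moreover $\cL(w-E)\ge0$, that is, $\cL E\le0$. On the other hand, $h_{zz}=-\Lambda h_z^2$ and $h_t=-zh_z/2t$, so (\ref{star}) yields
\[
\cL E\ge-\frac{z\,h_z}{2t}+\mu\,(\lambda\Lambda-C\delta^{-3})\,h_z^2 .
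\]
Choose $\Lambda$ with $\lambda\Lambda=1+C\delta^{-3}$. As $h_z\ge ke^{-\Lambda L}/(\Lambda\sqrt t)$ at our point, we get
\[
\cL E\ge\frac{h_z}{\sqrt t}\Big(\frac{\delta^{2\alpha}k\,e^{-\Lambda L}}{\Lambda}-\frac{s_0}2\Big).
\]
This is positive if $k$ is large, independently of $\ve$, which is a contradiction. Hence $w\le2\delta+kz/(\Lambda\sqrt t)$. The estimate with $1-z$ follows by symmetry. \Fn

\section{\textsf{Front formation}}

We prove part (c) by the two-point method of Kruzhkov \cite{K} and Andrews and Clutterbuck \cite{AC}. Its advantage here is that the coefficients at the two points coincide, so that no drift appears. For the solution of (\ref{app}) and $0\le z_1\le z_2\le1$, put
\[
Z=X(y,z_2,t)-X(y,z_1,t)-\theta(t)\sin s,\qquad s=z_2-z_1 .
\]
The function (\ref{theta}) satisfies $\theta(0)=2L$ and $\theta'=-\lambda(\theta/2)^{2\alpha}\theta$. In particular $Z\le0$ at $t=0$.

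If $Z$ becomes positive, there is a time $t>0$ at which it has a positive spatial maximum with $Z_t\ge0$. There $s>0$. We cannot have $z_1=0$, since then $\pa_{z_1}Z=\theta\cos s>0$. In the same way $z_2\ne1$. Thus the maximum is interior. It follows that $DX$ has the same value at the two points, and that $w=\theta\cos s\ge\theta/2$ at both.

Let $M=D^2X(y,z_2,t)-D^2X(y,z_1,t)$. Moving the two points by the same vector shows that $M\le0$. Moving $z_1$ and $z_2$ in opposite directions shows that $M_{NN}\le-4\theta\sin s$. Consequently $b^{ij}M_{ij}\le\lambda\,\mathrm{tr}\,M\le-4\lambda\theta\sin s$, and
\[
Z_t=\mu b^{ij}M_{ij}-\theta'\sin s\le-3\lambda(\theta/2)^{2\alpha}\theta\sin s<0 .
\]
This contradiction shows that $Z\le0$. Hence $w\le\theta(t)$, which proves (c).

Now let $\alpha>0$. Every Lipschitz function of $y$ alone is a stationary viscosity solution of (\ref{conj}), because a test function touching it has $\phi_t=\phi_z=0$. Lemma \ref{comp} then gives
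\begin{equation}\label{wall}
l(y,t_1)\le X(y,z,t_2)\le r(y,t_1)\qquad\mbox{for }0\le t_1\le t_2 .
\end{equation}
So the interfaces are monotone in time. By (c) they have a common limit $x_\infty(y)$, which lies between them. This proves (d) and completes the proof of Theorem \ref{gen}. \Fn

\section{\textsf{Strict monotonicity. Inversion}}\label{s.pos}

To return to the image we must exclude jumps, that is, we must bound $w$ from below. This is the step that needs (\ref{range}).

\begin{lemma}\label{pos}
Let $X_0$ be admissible, and let $\alpha>1$, or $\alpha=1$ and $N=2$. For $0<\delta<1/4$ put $\zeta(z)=(z-\delta)(1-\delta-z)$. There are constants $A$ and $K$, independent of $\ve<\delta/2$, such that the solution of {\rm(\ref{app})} satisfies, for $\delta<z<1-\delta$ and $t\ge0$,
\[
w+\ve\ \ge\ \begin{cases}e^{-A-L^2-Kt}\,\zeta^{1/(\alpha-1)},&\alpha>1,\\[1mm]
\exp\big(-(2L+1)(A+Kt)\,\zeta^{-2}\big),&\alpha=1,\ N=2.\end{cases}
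\]
\end{lemma}

\pf Note that $0<\zeta\le1$, $|\zeta'|\le1$ and $\zeta''=-2$. Fix $A\ge1$ with $e^{-A}<c_{\delta/2}$. We show that $w+\ve>E:=e^{-\Psi}$ for a suitable $\Psi\ge A$ which tends to $+\infty$ uniformly as $\zeta\to0$. This inequality holds at $t=0$ and near the ends of the interval. If it fails for a first time at some point, then at that point
\begin{equation}\label{touch}
\omega\le w+\ve=E,\qquad Dw=-E\,D\Psi,\qquad\cL E\ge0 .
\end{equation}
Since $\cL E=-E\,(\cL\Psi+\mu b^{ij}\Psi_i\Psi_j)$, we have there
\begin{equation}\label{contra}
\cL\Psi+\lambda\mu|D\Psi|^2\le0 .
\end{equation}
We choose $\Psi$ so that this is impossible.

\medskip
\noindent{\bf Case $\alpha>1$.} Take
\[
\Psi=h-|DX|^2,\qquad h=A+L^2+Kt-\frac{\log\zeta}{\alpha-1}.
\]
At the contact point $\omega\le E\le\zeta^{1/(\alpha-1)}$, so $\mu\le\omega^{2\alpha-2}\le\zeta^2$. Also $|h_{zz}|+h_z^2\le C\zeta^{-2}$. By (\ref{star}), $\cL\Psi\ge K-C$. This contradicts (\ref{contra}) if $K>C$.

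\medskip
\noindent{\bf Case $\alpha=1$, $N=2$.} Now the factor $\omega^{2\alpha-2}$ in (\ref{star}) is not small, and that inequality does not suffice. We use instead that $X_y$ is a scalar, so that the whole Hessian of $X$ can be recovered from $D\Psi$. Take
\[
\Psi=f\phi,\qquad f=(A+Kt)\,\zeta^{-2},\qquad\phi=X_y+L+1\in[1,2L+1].
\]
We have $\cL\phi=0$, and therefore $\cL\Psi=\phi\,\cL f-2\mu b^{Nj}f_z\phi_j$. Moreover $\mu=\omega^2$, $|f_z|\le2f/\zeta$ and $|f_{zz}|\le Cf/\zeta^2$. Using (\ref{drift}) and $\omega\le L+1$, we get
\begin{equation}\label{LPsi}
\cL\Psi\ge\frac K{\zeta^2}-\frac{C\omega^2f}{\zeta^2}-\frac{C\omega f}{\zeta}\,|D^2X| .
\end{equation}
At the contact point $\omega\le E\le e^{-f}\le1/f$. The identity $D\Psi=f\,DX_y+\phi f_z\,e_N$ and (\ref{touch}) give
\[
f\,|DX_y|\le|D\Psi|+Cf/\zeta,\qquad f\,|DX_z|=fE\,|D\Psi|\le|D\Psi| .
\]
Since $N=2$, these are all the second derivatives. Thus $f|D^2X|\le C(|D\Psi|+f/\zeta)$. We insert this in (\ref{LPsi}) and use $\omega f\le1$:
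\[
\cL\Psi\ge\frac{K-C}{\zeta^2}-\frac{C\omega|D\Psi|}{\zeta}\ge\frac{K-C}{\zeta^2}-\lambda\omega^2|D\Psi|^2 .
\]
Here $C$ does not depend on $A$ or $K$. For large $K$ this contradicts (\ref{contra}). \Fn

\noindent{\sl Proof of the existence part of Theorem {\rm\ref{main}}.} Let $X$ be the generalized solution. Suppose first that $\alpha>1$, or that $\alpha=1$ and $N=2$. By Lemma \ref{pos}, on each compact subset of $\{0<z<1,\ t>0\}$ the derivative $X^\ve_z$ has a positive lower bound independent of small $\ve$. There equations (\ref{app}) are uniformly parabolic, with uniformly smooth coefficients. By the interior estimates, $X$ is smooth in $\{0<z<1,\ t>0\}$, and $X_z>0$ there.

If $\alpha=0$, the interior estimates apply in all of $\re^N\times(0,\infty)$. Then $w\ge0$ solves a linear parabolic equation in the strip. If it vanished at an interior point, the strong maximum principle would make it vanish at all earlier times, against (H${}_2$).

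In all these cases $X$ is continuous and strictly increasing in $z$ for every $t\ge0$. Let $u$ be its inverse, extended by $0$ and $1$. Then $(u,l,r)$ satisfies (i) and (ii) with $T=\infty$. Since $u$ tends to $0$ or $1$ at the interfaces and $u_x=1/X_z$, Theorem \ref{gen}(b) gives (iii). The two estimates follow from Theorem \ref{gen}(c). \Fn

\section{\textsf{Nonexistence for the remaining exponents}}

The two theorems of this section complete the proof of Theorem \ref{main}.

\subsection{Negative exponents}

\begin{theorem}\label{neg}
Let $\alpha<0$, and suppose that {\rm (P)} has a solution for an admissible front and some $T>0$. Then $l_0$ is a viscosity supersolution, and $r_0$ a viscosity subsolution, of the minimal surface equation in $\re^d$. If $N=2$, the initial interfaces are parallel straight lines. In any dimension, the front $X_0=\sqrt{1+|y|^2}+z$ has no solution.
\end{theorem}

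\pf Suppose that a smooth $\phi(y)$ touches $l_0$ from below at $y_0$, with $a^{ij}(D_y\phi,0)\phi_{ij}>0$ at $y_0$. After subtracting $|y-y_0|^4$, we may assume that this inequality holds in a closed ball $Q$ centred at $y_0$, and that $\phi<l_0$ in $Q\setminus\{y_0\}$. Then $X_0>\phi$ on the compact set $\Gamma=(\pa Q\times[0,1])\cup(Q\times\{1\})$. By continuity there are $\delta>0$ and $\tau\in(0,T)$ such that
\begin{equation}\label{cont}
X>\phi+2\delta\quad\mbox{on }\Gamma\times[0,\tau],\qquad l(y_0,\tau)<\phi(y_0)+\delta .
\end{equation}
For small $\ve>0$ put $Y=\phi(y)+\ve(z-2)+2\delta t/\tau$. Then $Y<X$ at $t=0$ and on $\Gamma\times[0,\tau]$. A first contact in $Q\times[0,1]\times(0,\tau]$ cannot occur at $z=0$, where $\pa_z(X-Y)=-\ve$. At an interior first contact, (\ref{conj}) would give
\[
2\delta/\tau\ge X_t\ge\ve^{2\alpha}\,b^{ij}(D_y\phi,\ve)\,\phi_{ij}.
\]
This is false for small $\ve$, since $\alpha<0$. Hence $l(y_0,\tau)>\phi(y_0)+2\delta-2\ve$, which contradicts (\ref{cont}) when $2\ve<\delta$.

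So $l_0$ is a supersolution, and by symmetry $r_0$ is a subsolution. If $N=2$, this means that $l_0$ is concave and $r_0$ is convex. Their difference is convex and bounded, hence constant, and both are affine. Finally, $\sqrt{1+|y|^2}$ is strictly convex, so it is not a supersolution. \Fn

\subsection{Formation of jumps}

\begin{theorem}\label{jump}
Let $0<\alpha<1$, or $\alpha=1$ and $N\ge3$. Put $\beta=\min\{1,\frac1\alpha-1\}$.

{\rm (a)} There are an admissible front and a constant $c>0$ such that the generalized solution satisfies
\[
X(0,z,t)=0\qquad\mbox{for }\ 1-ct\le z\le1,\quad0\le t\le1/c .
\]
The front is of class $C^{1,\beta}$ if $\alpha<1$, and of class $C^\infty$ if $\alpha\le1/2$.

{\rm (b)} If $\alpha<1$, there is $c>0$ such that, for all small $m>0$, the generalized solution with $X_0=3|y|-m(1-z)$ satisfies $X(0,z,t)=0$ for $1-c\sqrt t\le z\le1$, $0\le t\le1/c^2$.

In both cases Problem {\rm (P)} has no solution, for any $T>0$.
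\end{theorem}

Thus the image acquires a jump at the origin immediately, and the two interfaces meet there in finite time. In (b) the image $u_0$ is globally Lipschitz.

\medskip
\pf (1) {\sl Two profiles.} Let $G(y)=g(|y|)$, where $g$ is convex and smooth on $(0,\infty)$, $g(\rho)=\rho^{1+\beta}$ for $0\le\rho\le1$, and $g'=3$ for $\rho\ge2$. Fix an integer $\gamma\ge3$ with $2\alpha(\gamma-1)\ge1$. Let $\varphi$ be convex and $C^2$, with $\varphi(s)=(s-1)_+^\gamma$ for $s\le2$ and $\varphi''=0$ for $s\ge3$. By the choice of $\gamma$,
\begin{equation}\label{phi}
(\varphi')^{2\alpha}\varphi''\le C\varphi' .
\end{equation}
Our barriers will satisfy $|DY|^2\le10$, so in this proof we put $\lambda=11^{-1-\alpha}$. The assumption on $\alpha$ and $N$ ensures that
\[
c_1:=\lambda\,(d-1+\beta)/4>0 .
\]
We claim that, for $0\le P\le1/4$ and at every point where $G$ is $C^2$,
\begin{equation}\label{alt}
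\min\{G,1\}\ge4P\qquad\mbox{or}\qquad\lambda P^{2\alpha}\Delta G\ge c_1P .
\end{equation}
Indeed, if the first inequality fails, then $|y|^{1+\beta}<4P\le1$. Therefore
\[
\Delta G=(1+\beta)(d-1+\beta)|y|^{\beta-1}\ge\tfrac14(d-1+\beta)\,P^{-\frac{1-\beta}{1+\beta}}.
\]
The claim follows, because $\alpha(1+\beta)\le1$ is equivalent to $2\alpha-\frac{1-\beta}{1+\beta}\le1$.

\medskip
(2) {\sl Proof of} (a). Let $c=c_1/4$. For $0\le z\le1$ and $0\le t<1/c$ define
\[
Y=(1-ct/2)\,G(y)-\sigma\,\varphi(2-z-ct),\qquad P=Y_z=\sigma\varphi' .
\]
By (\ref{phi}) we can fix $\sigma>0$ so small that $P\le1/4$ and $P^{2\alpha}|Y_{zz}|\le cP$. We have $Y_t=cP-cG/2$, $Y_{yz}=0$ and $D_y^2Y\ge\frac12D^2G\ge0$. So (\ref{alt}) gives, wherever $Y$ is $C^2$,
\[
Y_t-F(DY,D^2Y)\le2cP-\frac c2\,G-\frac\lambda2P^{2\alpha}\Delta G\le0 .
\]
Consider the extension of $Y$ for $t>0$. Near $z=1$ it does not depend on $z$. At $z=0$ it has a convex corner, since $P>0$ there, and no smooth function touches it from above. If $\beta<1$, no smooth function touches it from above at $y=0$ either. Hence $Y$ is a viscosity subsolution.

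Take the admissible front $X_0=Y(\cdot,0)=G(y)-\sigma(1-z)^\gamma$, which has the stated regularity. By Lemma \ref{comp} and (\ref{wall}), $Y\le X\le r_0=G$. Both bounds vanish for $y=0$ and $z\ge1-ct$. This proves (a); the final time follows by continuity.

\medskip
(3) {\sl Proof of} (b). Now $\beta>0$. Let $c=\frac25\min\{2\beta,c_1\}$. For $0<t<1/c^2$ define
\[
Y=\sqrt t\,\big(g(\rho)-\sigma c\,\varphi(s)\big),\qquad\rho=\frac{|y|}{\sqrt t},\qquad s=\frac{1-z}{c\sqrt t}.
\]
As $t\to0$, $Y$ converges uniformly to $3|y|-m(1-z)$ with $m=\sigma\varphi'(3)$. Again $P=Y_z=\sigma\varphi'$. For all small $\sigma$ we have $P\le1/4$ and $\sqrt t\,P^{2\alpha}|Y_{zz}|\le cP$.

The function $\rho g'-g$ is nondecreasing and equals $\beta g$ on $[0,1]$. Also $s\varphi'-\varphi\le3\varphi'$. Thus $2\sqrt t\,Y_t\le3cP-\beta\min\{G,1\}$, where $G$ is evaluated at $y/\sqrt t$. By (\ref{alt}),
\[
\sqrt t\,\big(Y_t-F(DY,D^2Y)\big)\le\frac52cP-\frac\beta2\min\{G,1\}-\lambda P^{2\alpha}\Delta G\le0 .
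\]
As in (2), $Y$ is a subsolution and $Y\le X\le3|y|$. Both bounds vanish for $y=0$ and $s\le1$. This proves (b).

Finally, by Lemmas \ref{class} and \ref{comp}, a solution of (P) would have $X$ as its inverse function. This is impossible, since $X(0,\cdot,t)$ is not strictly increasing for any $t>0$. \Fn

\section{\textsf{Discussion and conclusions}}

The free boundary problem of \cite{B,BV} can be posed for the full model, and (\ref{range}) is the exact range of exponents in which it is classically solvable for all admissible fronts. This range contains both of the flows used for plane images. We close with some comments.

\medskip
\noindent$\bullet$ {\sc Preservation of edges.} For $\alpha>0$ the final contour lies inside the initial transition zone, however curved that zone is. So a front is sharpened without being displaced by more than its initial width.

\medskip
\noindent$\bullet$ {\sc Focusing in finite time.} In one dimension the interfaces can meet in finite time only for $-1/2<\alpha<0$ \cite{BV}. By Theorem \ref{neg}, in the plane those exponents admit no solution with curved initial interfaces. By Theorem \ref{jump}, curvature produces local focusing in finite time for $0<\alpha<1$ instead. There the reduction (\ref{red}) gives a wrong prediction.

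\medskip
\noindent$\bullet$ {\sc The critical exponent.} The following explanation is heuristic. The discarded part of (\ref{conj}) is roughly $X_t=X_z^{2\alpha}\Delta_yX$. For $\alpha=1$, its waves travelling along the grey axis satisfy $X_z=c/\Delta_yX$. This is an inverse mean curvature flow of the level sets, with the grey level as time. Under that flow, conical points of hypersurfaces of dimension at least two persist for a waiting time, cf.\ Choi and Hung \cite{CH}. A point that does not move as the grey level changes is a jump of the image.

\medskip
\noindent$\bullet$ {\sc What is not proved.} Theorem \ref{main} is sharp in the Lipschitz class, which corresponds to the hypothesis of \cite{BV}. Our counterexamples are $C^\infty$ only when $\alpha\le1/2$. We do not know whether a $C^\infty$ front can develop a jump when $1/2<\alpha<1$, or when $\alpha=1$ and $N\ge3$. Also, as in \cite{BV}, our fronts are monotone in a fixed direction, so closed contours are not covered.

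\end{document}
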